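# Evenness conditions for classifying spaces of finite groups

Claude

*Autonomous unpublished manuscript*

Hopkins, Kuhn, and Ravenel called a finite group $G$ *good*, at a prime $p$ and a height $n$, if its Morava $K$-theory $K(n)^*BG$ is spanned by transfers of Euler classes of complex representations of subgroups [**10**]. Abelian groups and symmetric groups are good [**10**], as are the groups of order 32 [**21**]. A good group has no Morava $K$-theory in odd degrees, and Kriz and Lee showed that not every group is good by finding odd classes, for $p$ odd [**13**], [**14**]. For a given prime, there are thus three conditions to compare.

(A) $G$ is good at every height.

(B) $K(n)^*BG$ is concentrated in even degrees for every $n$.

(C) The complex cobordism $MU^*BG$, localized at $p$, is concentrated in even degrees.

Clearly (A) implies (B), and Ravenel, Wilson, and Yagita proved that (B) implies (C) [**19**]. Condition (C) is the hypothesis of Totaro's conjectural description of the Chow ring of $BG$ [**25**]. As far as we know, it has been open whether either implication can be reversed; the word "good" is even used for evenness in [**2**]. In this paper, we show that neither can be reversed.

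First, for every prime $p$ we find a finite group which satisfies (B) but is not good at any height $n\geq 2$ (Theorem 4.4). For $p$ odd it is a central product of two copies of $\mathbf{Z}/p^2\wr S_p$, and for $p=2$ it is a central product of three copies of $\mathbf{Z}/8\wr S_2$. The range of heights is optimal, since every finite group is good at height 1. The same obstruction shows that the extraspecial groups of order $p^5$, for $p$ odd, and of order $2^7$ are not good at any height $n\geq 2$. The closest earlier work is that of Schuster and Yagita [**22**] and Guillot [**9**], which shows that the Chow ring of $2^{1+6}_+$ is not spanned by transferred Euler classes.

Second, we find a group of order 256 whose complex cobordism is concentrated in even degrees, although (B) fails for it (Theorem 5.1).

Both arguments use algebraic geometry. A $G$-invariant subvariety of a representation gives a class in $MU^*BG$ once we choose a resolution of singularities, as in Totaro's refined cycle map [**24**]. We apply this to the cone of tensors of rank one. Its degree is less divisible by $p$ than any combination of transferred Euler classes allows. Karpenko used the same Segre varieties to study cycles on Severi-Brauer varieties [**12**]. To prove evenness we do not compute $K(n)^*BG$. Instead we decompose the diagonal of $BG$ in algebraic cobordism, in the manner of Bloch and Srinivas [**3**], and apply Strickland's duality theorem [**23**]. The decomposition comes from stratifying representations, as in Vistoli's work on $PGL(p)$ [**27**].

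For the group of order 256, all odd-degree classes are accounted for by one smooth projective fourfold. It has torsion in $H^3$, of the kind found by Saltman [**20**] and Bogomolov [**4**]. That torsion supports a differential in complex cobordism, but it survives in Morava $K$-theory.

**1. Background on Morava $K$-theory and algebraic cobordism.** Fix $p$ and $n$. Let $E$ be the completed Johnson-Wilson theory, whose coefficient ring is the completion of $\mathbf{Z}_{(p)}[v_1,\ldots,v_{n-1},v_n^{\pm1}]$ at $I=(p,v_1,\ldots,v_{n-1})$. We orient it by $MU\to BP\to E$. When $v_1,\ldots,v_{n-1}$ are set to zero, its formal group law becomes additive modulo terms of degree $p^n$.

A *transferred Euler class* is a class $\mathrm{tr}_H^G\,e(\rho)$, where $\rho$ is a complex representation, possibly zero, of a subgroup $H$. By the double coset formula, it restricts to a sum of such classes on any subgroup.

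**Lemma 1.1** *If $G$ is good at height $n$, then $E^*BG$ is spanned over $E^*$ by transferred Euler classes.*

**Proof.** The module $K(n)^*BG$ has finite rank [**18**], and by assumption it is even. It follows that $E^*BG$ is free of finite rank, with $E^*BG/I=K(n)^*BG$ ([**11**], section 8). Apply Nakayama's lemma. QED

Let $\delta\in MU^0(BG\times BG)$ be the transfer of 1 from the diagonal subgroup. We use Strickland's duality theorem [**23**] in the following form.

**Theorem 1.2** *For every finite group $G$, the pairing $(x,y)\mapsto\langle\delta,x\times y\rangle$ on $K(n)_*BG$ is perfect.*

We also use the algebraic cobordism ring $\Omega^*X$ of a smooth quasi-projective complex variety $X$, due to Levine and Morel [**16**]. The group $\Omega^jX$ is generated by projective maps of codimension $j$ from smooth varieties to $X$, so it is zero for $j>\dim X$. The ring $\Omega^*X$ is an algebra over the Lazard ring $\mathbf{L}$, which lies in degrees $\leq 0$, and $\Omega^*X\otimes_{\mathbf{L}}\mathbf{Z}=CH^*X$. Taking the underlying map of complex manifolds defines a natural ring homomorphism $\Omega^*X\to MU^{2*}X$.

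**2. The cone of rank one tensors.** For linear groups $H_1\subset GL(V_1)$ and $H_2\subset GL(V_2)$, write $H_1\circ H_2$ for the image of $H_1\times H_2$ in $GL(V_1\otimes V_2)$. Define $H^{\circ k}$ similarly.

Fix $k\geq 2$, with $k\geq 3$ if $p=2$, and put
$$V=\mathbf{C}^p,\qquad m=p^k,\qquad i=(p-1)(p^{k-1}-1).$$
Then $k\leq i<p^k$. Let $\Gamma\subset GL(V)$ be generated by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$th root of unity. Let $P\subset GL(V^{\otimes k})$ be generated by $\Gamma^{\circ k}$ and the group of scalars $Z=\mu_m$.

We have $P/Z=(\mathbf{Z}/p)^{2k}$, and the commutator is a nondegenerate pairing on $P/Z$ with values in $\mu_p$. So every irreducible representation of $P$ on which $\mu_p$ acts nontrivially has dimension $p^k$.

**Theorem 2.1** *Let $G$ be a finite group with*
$$P\subset G\subset GL(V)\circ GL(V^{\otimes(k-1)}).$$
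*Then $G$ is not good at any height $n$ with $p^n>i$.*

Let $L$ be the standard character of the scalars and $x=e(L)$. Then $E^*BZ=E^*[[x]]/([m](x))$. Set $v_1,\ldots,v_{n-1}$ to zero. Since $p^n>i$, we then have $[w](x)\equiv wx$ modulo $x^{i+1}$ for every integer $w$. So we get a ring homomorphism
$$E^*BZ\to R:=(\mathbf{Z}/m)[v_n^{\pm1}][x]/(x^{i+1}).$$
For a class $y$ on any group containing $Z$, let $\lambda(y)$ be the coefficient of $x^i$ in its image in $R$.

**Lemma 2.2** *The map $\lambda$ vanishes on all transferred Euler classes of $P$.*

**Proof.** Let $\rho$ be a representation of dimension $d$ of a subgroup $H\subset P$. Let $Z'=H\cap Z$ have order $m'$, let $[P:HZ]=p^r$, and write $\rho|_{Z'}=\oplus_{j=1}^d L^{w_j}$. Since $Z$ is central, the double coset formula gives
$$\mathrm{res}_Z\,\mathrm{tr}_H^P\,e(\rho)=p^r\cdot\mathrm{tr}_{Z'}^Z(1)\cdot\prod_{j=1}^d[w_j](x).$$
This is zero in $R$ if $r\geq k$, so assume $r<k$. Then the image of $H$ in $P/Z$ is too large to be isotropic, and hence $\mu_p\subset Z'$.

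By Quillen [**17**], section 4, the transfer of 1 from the trivial group to a cyclic group of order $a$ is $[a](y)/y$, where $y$ is the Euler class of a faithful character. When $v_1,\ldots,v_{n-1}$ are zero, this series is $a$ plus terms of degree at least $p^n-1$ in $y$. Apply this to $Z/Z'$, with $y=[m'](x)$. In $R$ we have $y=m'x$, and $y^{p^n-1}=0$ because $p$ divides $m'$ and $p^n-1\geq i\geq k$. So the image of our class in $R$ is
$$p^r\,(m/m')\,w_1\cdots w_d\;x^d.$$
We can therefore assume that $d=i$.

Put $f=k-r$. Consider an irreducible summand of $\rho$ on which $\mu_p$ acts nontrivially. It extends to $HZ$, and the representation of $P$ induced from that extension has dimension divisible by $p^k$. So the summand has dimension divisible by $p^f$. The other summands of $\rho$ then have total dimension $b\equiv i \pmod{p^f}$, and their $b$ weights $w_j$ are divisible by $p$.

If $f<k$, the least nonnegative residue of $i$ modulo $p^f$ is $p^f-p+1\geq f$. If $f=k$, it is $i\geq k$. In both cases $b\geq f$, and so $p^rw_1\cdots w_d$ is divisible by $p^k$. QED

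**Proof of Theorem 2.1.** Let $S$ be the total space of $O(-1,-1)$ over $\mathbf{P}(V)\times\mathbf{P}(V^{\otimes(k-1)})$. The map $S\to V^{\otimes k}$ is proper, and it is equivariant for $GL(V)\circ GL(V^{\otimes(k-1)})$. It resolves the cone over the Segre variety, which has codimension $i$. So it defines a class $s$ in $MU^{2i}$ of the classifying space of that group.

The restriction of $s$ to the scalars $\mathbf{C}^*$ is a series $\sum_{j\geq i}a_jx^j$ with $a_j\in MU^{2i-2j}$. The integer $a_i$ can be computed in ordinary cohomology, where it is the degree of the Segre variety:
$$a_i=\binom{p^{k-1}+p-2}{p-1}=\frac{p^{k-1}(p^{k-1}+1)\cdots(p^{k-1}+p-2)}{(p-1)!}.$$
This is not divisible by $p^k$. Thus the image of $s$ in $E^*BG$ has $\lambda(s)\neq 0$. But $\lambda$ vanishes on the transferred Euler classes of $G$, by restriction to $P$ and Lemma 2.2. By Lemma 1.1, $G$ is not good. QED

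**Corollary 2.3** *An extraspecial group $P_0$ of order $p^{1+2k}$ is not good at any height $n$ with $p^n>i$.*

**Proof.** A central extension of $(\mathbf{Z}/p)^{2k}$ by $U(1)$ is determined by its commutator pairing. So we can embed $P_0$ in $\tilde P=U(1)\cdot P$ as the kernel of a surjective character $\tilde P\to U(1)$. Let $c$ be the Euler class of that character. Let $M\subset E^*B\tilde P$ be the span of the Euler classes transferred from subgroups containing $U(1)$. Then $cM\subset M$, and $\lambda(M)=0$ by Lemma 2.2.

Every transferred Euler class $\mathrm{tr}_H^{P_0}e(\rho)$ is the restriction of an element of $M$. If $H$ contains the center $\mu_p$, this holds because $\rho$ extends to $U(1)\cdot H$. Otherwise, first transfer to $H\times\mu_p$, and use that $\mathrm{tr}_1^{\mu_p}(1)$ is a polynomial in the Euler class of a character.

Suppose that $P_0$ is good. By Lemma 1.1 and the Gysin sequence, $E^*B\tilde P=M+c\,E^*B\tilde P$. By iteration, $E^*B\tilde P=M+c^{i+1}E^*B\tilde P$. Since $c^{i+1}$ maps to zero in $R$, this contradicts $\lambda(s)\neq0$. QED

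**3. Decomposing the diagonal.** In sections 3 and 4, groups are complex linear algebraic groups and varieties are smooth and quasi-projective. Write $A^*_GX$ for the equivariant Chow ring modulo $p$ [**7**], [**25**]. We call a $G$-variety $X$ *Künneth* if the product
$$A^*_GX\otimes A^*Y\to A^*_G(X\times Y)$$
is surjective for every variety $Y$ with trivial action. We call $G$ Künneth if the point is a Künneth $G$-variety. This is a mod $p$ variant of the Chow Künneth property studied in [**26**].

**Lemma 3.1** *(1) Invariant open subsets of a Künneth variety are Künneth, as are equivariant vector bundles over it and their projective bundles. A variety with a finite stratification by Künneth subvarieties is Künneth.*

*(2) For $H\subset G$, an $H$-variety $X$ is Künneth if and only if the $G$-variety $G\times^HX$ is.*

*(3) If $H\subset G$ has finite index prime to $p$, a $G$-variety which is Künneth for $H$ is Künneth for $G$.*

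*(4) If $W$ is a nonzero representation of $G$ and $W-0$ is Künneth, then $G$ is Künneth.*

*(5) If $G$ is Künneth, so are $G\times GL(r)$, the kernel of any surjection $G\to\mathbf{C}^*$, and any extension of $G$ by a unipotent group. In particular, diagonalizable groups are Künneth.*

*(6) Let $X'\to X$ be a proper equivariant map and $X^0\subset X$ an invariant open subset, with $X'$ and $X^0$ Künneth. Suppose that, after twisting by any $G$-torsor over any field $F\supset\mathbf{C}$, every $F$-point of $X-X^0$ lifts to $X'$ over an extension of degree prime to $p$. Then $X$ is Künneth.*

**Proof.** Part (1) follows from the localization sequence, homotopy invariance, and the projective bundle theorem. In (2) the two quotient stacks are the same. In (3) the transfer is surjective and commutes with external products.

For (4), let $N=\dim W$. The exact sequence
$$A_G^{j-N}Y\xrightarrow{c_N(W)}A^j_GY\to A^j_G((W-0)\times Y)\to 0$$
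gives the result by induction on $j$.

In (5), the first claim holds because $BGL(r)$ is approximated by Grassmannians, which are unions of affine cells. The second follows from (1) and (2), since the quotient of $G$ by the kernel is open in a 1-dimensional representation. The third is homotopy invariance.

For (6), we compute Chow groups on $(X\times U)/G\times Y$, where $U$ is an open subset of a representation on which $G$ acts freely. Take a subvariety lying over $X-X^0$. Its generic point determines a $G$-torsor and a point of the twist of $X-X^0$. By hypothesis, a multiple prime to $p$ of this subvariety is pushed forward from $(X'\times U)/G\times Y$. So its class is a sum of external products. Now use the localization sequence for $X^0\subset X$. QED

**Theorem 3.2** *If a finite group $G$ is Künneth, then $K(n)^*BG$ is concentrated in even degrees for every $n$.*

**Proof.** Let $X=U/G$ with $U$ as above. Since $K(n)_*BG$ has finite rank, we can choose the complement of $U$ to have such high codimension that $K(n)_*X\to K(n)_*BG$ is surjective.

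By Lemma 3.1(1), $CH^*(X\times X)/p$ is spanned by external products. So, modulo $p$, every element of $\Omega^j(X\times X)$ is a sum of external products and of elements of $\mathbf{L}^{-a}\cdot\Omega^{j+a}(X\times X)$ with $a>0$. By descending induction on $j$, the ring $\Omega^*(X\times X)/p$ is spanned by external products.

The restriction of $\delta$ to $X\times X$ is the class of the finite covering $(U\times U)/G\to X\times X$, which is algebraic. It therefore has the form $\sum_j a_j\times b_j+pz$, where the classes $a_j,b_j\in MU^*X$ have even degree. The product on $K(n)$ is $MU$-bilinear, also for $p=2$. So for $x,y\in K(n)_*X$ we have
$$\langle\delta,x\times y\rangle=\sum_j\langle a_j,x\rangle\langle b_j,y\rangle.$$
If $x$ has odd degree, this is zero for all $y$, because $K(n)_*$ is even. By Theorem 1.2, $x$ maps to zero in $K(n)_*BG$. Thus $K(n)_*BG$ is even, and so is its dual $K(n)^*BG$. QED

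**4. Even Morava $K$-theory for groups which are not good.** Let $T\subset GL(p)$ be the diagonal torus and $N=T\rtimes S_p$ its normalizer. Let $\mathfrak{g}$ be the space of $p\times p$ matrices of trace zero, and $\mathfrak{t}$ the subspace of diagonal ones. Let $\mathfrak{g}^0$ and $\mathfrak{t}^0$ be the open subsets where the eigenvalues are distinct, so that $\mathfrak{g}^0=GL(p)\times^N\mathfrak{t}^0$. In this section, the numbers (1) to (6) refer to Lemma 3.1.

**Lemma 4.1** *The groups $(\mathbf{C}^*)^r\wr\mathbf{Z}/p$ and $PGL(p)$ are Künneth.*

**Proof.** The first group is diagonalizable for $r=0$. For $r>0$, let it act on $\mathbf{C}^p$ through a quotient $\mathbf{C}^*\wr\mathbf{Z}/p$. There are finitely many nonzero orbits. The open one has stabilizer $(\mathbf{C}^*)^{r-1}\wr\mathbf{Z}/p$, and the other stabilizers are tori. The result follows from (1), (2), (4), and induction.

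The group $N/\mathbf{C}^*$ contains $(T/\mathbf{C}^*)\rtimes\mathbf{Z}/p$ with index prime to $p$. If $\sigma$ generates $\mathbf{Z}/p$, the map $t\mapsto\sigma(t)/t$ identifies this subgroup with the kernel of the character of $\mathbf{C}^*\wr\mathbf{Z}/p$ which multiplies the coordinates. So $N/\mathbf{C}^*$ is Künneth, by (5) and (3). Hence $\mathfrak{g}^0$ is a Künneth $PGL(p)$-variety.

We apply (6) to $X=\mathfrak{g}-0$, $X^0=\mathfrak{g}^0$, and the variety $X'$ of pairs $(u,l)$ with $u\in X$ and $l$ an eigenline of $u$. This $X'$ is open in a vector bundle over $\mathbf{P}^{p-1}$, and the stabilizer of a line has reductive quotient $GL(p-1)$. So $X'$ is Künneth.

A twisted $F$-point of $X-X^0$ is a nonzero element $u$ of trace zero in a central simple algebra of degree $p$, whose reduced characteristic polynomial has a repeated root. In a division algebra, $u$ would generate a field of degree $p$, and the roots would be distinct. So the algebra is split, as $p$ is prime. The polynomial is reducible, and hence $u$ has an eigenline over an extension of degree less than $p$. Thus $X$ is Künneth, and (4) applies. QED

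**Lemma 4.2** *The groups $GL(p)^{\circ2}$ and, for $p=2$, $GL(2)^{\circ 3}$ are Künneth.*

**Proof.** Let $GL(p)^{\circ 2}$ act on $X=\mathrm{Hom}(V^*,V)-0$. The isomorphisms form one orbit $X^0$, with stabilizer $PGL(p)$. Let $X'$ consist of the pairs $(u,l)$ with $u\in X$ and $l$ a line in $\ker u$. This is open in a vector bundle over $\mathbf{P}(V^*)$, and the stabilizer of a line has reductive quotient
$$(\mathbf{C}^*\times GL(p-1))\circ GL(p)\cong GL(p-1)\times GL(p).$$
So $X^0$ and $X'$ are Künneth. The fiber of $X'$ over a twisted point of $X-X^0$ is a Severi-Brauer variety of dimension less than $p-1$, which has a point of degree less than $p$. Apply (6) and (4).

The group $GL(2)^{\circ3}$ has six nonzero orbits on $(\mathbf{C}^2)^{\otimes 3}$ ([**8**], chapter 14). Up to permuting the factors, they are represented by
$$e_{111},\qquad e_{211}+e_{121}+e_{112},\qquad e_{111}+e_{122},\qquad e_{111}+e_{222},$$
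where $e_{abc}=e_a\otimes e_b\otimes e_c$. It suffices to show that the four stabilizers are Künneth. Contracting a tensor with a covector $\xi$ in one factor and taking the determinant gives a quadratic form in $\xi$, which the stabilizer preserves up to scalars.

For the second tensor this form is $-\xi(e_1)^2$, in each factor. So the stabilizers of the first two tensors are upper triangular, and hence they are extensions of diagonalizable groups by unipotent groups. The stabilizer of the third fixes a line in the first factor, and its reductive quotient is $\mathbf{C}^*\times PGL(2)$.

For the fourth tensor the form is $\xi(e_1)\xi(e_2)$, so the stabilizer consists of monomial matrices. It is $(\mathbf{C}^*)^2\rtimes\mathbf{Z}/2$, where the involution exchanges $e_1$ and $e_2$ in all three factors and inverts the torus. This group is the kernel of the product map $(\mathbf{C}^*)^2\wr\mathbf{Z}/2\to(\mathbf{C}^*)^2$. Thus all four stabilizers are Künneth, by (5) and Lemma 4.1. QED

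**Lemma 4.3** *Let $H$ be a linear group containing the scalars. If $H$ and $H\circ GL(p)$ are Künneth, then so is $H\circ N$.*

**Proof.** Let $H\circ N$ act on $\mathfrak{t}-0$ through $S_p$. The open subset $\mathfrak{t}^0$ is Künneth by (2), since it induces up to the open subset $\mathfrak{g}^0$ of a representation of $H\circ GL(p)$.

Stratify the rest according to the partition $\pi$ of $\{1,\ldots,p\}$ which records the equal coordinates. Here $\pi$ is neither the discrete partition nor the partition with one block. Since $p$ is prime, no $p$-cycle preserves $\pi$, so its stabilizer in $S_p$ has order prime to $p$. By (2) and (3), it suffices to treat the locus with partition $\pi$ as a variety for $H\circ T\cong H\times(\mathbf{C}^*)^{p-1}$. That group is Künneth, and the locus is open in a trivial representation. Apply (1) and (4). QED

**Theorem 4.4** *Let $k=2$ if $p$ is odd and $k=3$ if $p=2$. Let $m=p^k$ and*
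$$G=(\mu_m\wr S_p)^{\circ k}.$$
*Then $K(n)^*BG$ is concentrated in even degrees for every $n$, but $G$ is not good at any height $n\geq2$.*

**Proof.** The number $i$ of section 2 is $(p-1)^2$ for $p$ odd and 3 for $p=2$. So $i<p^2$, and Theorem 2.1 shows that $G$ is not good for $n\geq 2$. By Theorem 3.2, it remains to show that $G$ is Künneth.

The groups $GL(p)^{\circ a}\circ N^{\circ b}$ with $a+b\leq k$ are Künneth, where the empty product means $\mathbf{C}^*$. For $b=0$ this follows from (5) and Lemma 4.2, and Lemma 4.3 gives the induction on $b$. In particular, $G'=N^{\circ k}$ is Künneth.

Let $D$ be the torus $T^{\circ k}$, so that $G'=D\rtimes S_p^k$. The kernel of $T^k\to D$ is a torus, and so $G=D[m]\rtimes S_p^k$. The $m$th power map identifies $G'/G$ with $D$, on which $t\in D$ acts as multiplication by $t^m$. Thus $G'/G$ is an equivariant $\mathbf{C}^*$-torsor over $(T/\mathbf{C}^*)^k$.

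Let $W_j=\mathbf{C}^p$, on which the $j$th copy of $S_p$ acts by permutations and the $j$th copy of $T$ acts by $t\mapsto t^m\det(t)^{-m/p}$. The scalars act trivially, so $W_j$ is a representation of $G'$. The variety $(T/\mathbf{C}^*)^k$ is an invariant open subset of $\prod_j\mathbf{P}(W_j)$, and $G'/G$ is open in an equivariant line bundle over it. So $G'/G$ is Künneth by (1), and $G$ is Künneth by (2). QED

**5. Even cobordism with odd Morava $K$-theory.** Now let $p=2$. Let $Q_8\subset SU(2)$ be the quaternion group, and identify $Q_8/\pm1$ with the additive group of $\mathbf{F}_4$. Let $A=\mathbf{F}_4^2$, and choose four $\mathbf{F}_4$-linear forms $l_1,\ldots,l_4$ on $A$, no two of them proportional. They embed $A$ in $\mathbf{F}_4^4$. Let $G$ be the inverse image of $A$ in $Q_8^4$, a group of order 256.

**Theorem 5.1** *The ring $MU^*BG$ is concentrated in even degrees, but $K(n)^*BG$ is not, for any $n\geq 2$.*

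The group $A$ acts on $X=(\mathbf{P}^1)^4$. Let $\tilde G=U(1)^4\cdot G\subset U(2)^4$. Then $\tilde G/U(1)^4=A$, and $G$ is the common kernel of the four determinants.

**Lemma 5.2** *Every stabilizer for the action of $A$ on $X$ has order at most 2. Every component of the fixed set of an element $g\neq0$ is a point or a projective line, and only $0$ and $g$ map that component to itself.*

**Proof.** The stabilizers for $\mathbf{F}_4$ acting on $\mathbf{P}^1$ have order at most 2. So if distinct nonzero elements $g,g'$ have a common fixed point, then $l_j(g)$ and $l_j(g')$ are dependent over $\mathbf{F}_2$ for each $j$. This is impossible if $g'=ag$ with $a\in\mathbf{F}_4-\mathbf{F}_2$. Otherwise $g,g'$ is a basis of $A$, and we would get four distinct points $[l_j(g):l_j(g')]$ of $\mathbf{P}^1(\mathbf{F}_2)$, which is also impossible.

At most one $l_j$ vanishes on $g$, which gives the description of the components. The group $A/\langle g\rangle$ acts freely on the fixed set of $g$. Since every automorphism of a point or of $\mathbf{P}^1$ has a fixed point, it permutes the components freely. QED

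Let $\tilde X$ be the blow-up of $X$ along all these components. The nontrivial stabilizers act on $\tilde X$ as reflections, so $Y=\tilde X/A$ is a smooth projective fourfold. It is simply connected, because $\tilde X$ is simply connected and $A$ is generated by elements with fixed points. Each exceptional divisor is $\mathbf{P}^3$ or $\mathbf{P}^1\times\mathbf{P}^2$, and it maps isomorphically to its image. Let $D\subset Y$ be the union of these images.

Let $h^*$ be integral cohomology, complex $K$-theory, $MU^*$, or $K(n)^*$. Write $X_A$ for the Borel construction $(X\times EA)/A$.

**Lemma 5.3** *We have $h^jX_A\cong h^jY$ for $j$ odd. Moreover, $h^*B\tilde G$ is even if and only if $h^*Y$ is even.*

**Proof.** In each of these theories the series $[2](x)$ is not a zero divisor, so $h^*B\mathbf{Z}/2$ is a quotient of $h^*\mathbf{CP}^\infty$. By the blow-up formula, $h^*\tilde X_A$ is the sum of $h^*X_A$ and even shifts of $h^*B\mathbf{Z}/2$. So these two rings agree in odd degrees.

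The Borel construction of the exceptional locus is $D\times B\mathbf{Z}/2$, and the action is free elsewhere. This gives an exact sequence
$$\cdots\to h^jY\to h^j\tilde X_A\oplus h^jD\to h^j(D\times B\mathbf{Z}/2)\to h^{j+1}Y\to\cdots.$$
Let $e$ be the equivariant Euler class of the normal line bundle to the exceptional locus. Since $\mathbf{Z}/2$ acts on that bundle by $-1$, the ring $h^*(D\times B\mathbf{Z}/2)$ is a quotient of $(h^*D)[[e]]$, and in particular it is even. Any multiple $ey$ is the restriction of the Gysin image of $y$ in $h^*\tilde X_A$. So the middle map is surjective, and the first statement follows.

Let $X^r=\mathbf{P}((\mathbf{C}^2)^r)^4$, so that $X^1=X$ and $B\tilde G$ is the union of the spaces $X^r_A$. Linear projection is an equivariant rational map $X^{r+1}\dashrightarrow X^r$ which is the identity on $X^r$. It becomes a morphism $q$ after a smooth blow-up $\pi$ which is an isomorphism near $X^r$. Thus any $y\in h^*X^r_A$ is the restriction of $\pi_*q^*y$. It follows that $h^*B\tilde G=\varprojlim h^*X^r_A$, and that this ring maps onto $h^*X_A$.

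Conversely, $X^r$ is stratified by equivariant vector bundles over $X$. If $h^*X_A$ is even, the Gysin sequences show that each $h^*X^r_A$ is even, and so is the limit. QED

To pass between $\tilde G$ and $G$, we use a version of Duflot's argument with central subgroups [**6**].

**Lemma 5.4** *Let $H$ be a compact Lie group with a central circle. Let $\chi$ be a character of $H$ which restricts to $z\mapsto z^2$ on that circle, and let $H_0=\ker\chi$. If $MU^*BH$ is even, so is $MU^*BH_0$. If $K(n)^*BH_0$ is even, so is $K(n)^*BH$.*

**Proof.** Let $c=e(\chi)$. In both theories, a class on $BH$ which vanishes on every finite skeleton is zero. For $K(n)$ this holds because the coefficients form a graded field, and for $MU$ it is a theorem of Landweber [**15**].

If $K(n)^*BH_0$ is even, the Gysin sequence shows that every odd class on $BH$ is divisible by all powers of $c$. So it is zero.

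For the statement on cobordism, it suffices to show that $c$ is not a zero divisor, since then $MU^*BH_0=MU^*BH/(c)$. Let $B$ be a finite skeleton of $BH$ and $M=MU^*B$. Multiplication by the central circle gives a map $\mu:\mathbf{CP}^\infty\times B\to BH$, with $\mu^*c\equiv[2](x)$ modulo $c$ in $M[[x]]$.

The class $c$ is nilpotent in $M$, and the $MU^*$-modules $c^jM/c^{j+1}M$ are finitely presented [**5**]. So each has a finite filtration with quotients of the form $MU^*/\mathfrak{p}$, where $\mathfrak{p}$ is a finitely generated prime ideal. The coefficients of $[2](x)$ include 2 and infinitely many polynomial generators of $MU^*/2$. Hence $[2](x)$ is a nonzero element of the domain $(MU^*/\mathfrak{p})[[x]]$. It follows that multiplication by $\mu^*c$ is injective on $M[[x]]$.

Thus $cy=0$ implies $\mu^*y=0$, and so $y$ vanishes on $B$. Since $B$ is arbitrary, $y=0$. QED

**Proof of Theorem 5.1.** By Lemma 5.3 and four applications of Lemma 5.4, it suffices to prove the two statements for $Y$ in place of $BG$.

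By the Atiyah-Segal theorem [**1**], $K^1B\tilde G=0$. So $K^1Y=0$, by Lemma 5.3. Consider the Atiyah-Hirzebruch spectral sequence for $K^*Y$. We have $H^1(Y,\mathbf{Z})=H^7(Y,\mathbf{Z})=0$ and $H^8(Y,\mathbf{Z})=\mathbf{Z}$. The differentials have torsion image and vanish on classes of degree at most 2. So the only one which can be nonzero is
$$d_3=Sq^3:H^3(Y,\mathbf{Z})\to H^6(Y,\mathbf{Z}).$$
We conclude that $H^5(Y,\mathbf{Z})=0$ and that this map is injective. In particular, $H^3(Y,\mathbf{Z})$ is killed by 2.

In the spectral sequence for $MU^*Y$, the part of $E_2$ in odd total degree is therefore $H^3(Y,\mathbf{Z})\otimes MU^*$. Let $x_1$ be the polynomial generator in $MU^{-2}$. Comparison with $K$-theory gives $d_3(y\otimes a)=Sq^3y\otimes x_1a$. This map is injective, and so $MU^*Y$ is even.

On the other hand, $H^3(BA,\mathbf{Z})=(\mathbf{Z}/2)^6$, and the kernel of its map to $H^3(X_A,\mathbf{Z})$ is a quotient of $H^2(X,\mathbf{Z})=\mathbf{Z}^4$. So $H^3(Y,\mathbf{Z})\cong H^3(X_A,\mathbf{Z})$ is nonzero, and hence $H^3(Y,\mathbf{Z}/2)\neq0$. For $n\geq2$, the differentials in the spectral sequence for $K(n)^*Y$ have length at least 7. As $Y$ has real dimension 8, they could only start from $H^0$ or $H^1$, so they all vanish. Thus $K(n)^*Y$ has a nonzero element of odd degree. QED

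**6. Further comments. Remark 1.** At height 1 every finite group is good. It suffices to check this on a Sylow $p$-subgroup ([**10**], section 7). There $K(1)$ is computed by the representation ring modulo $p$, and every irreducible representation is induced from a character. So Theorem 4.4 covers every pair $(p,n)$ for which evenness and goodness can differ. Our example is a 2-group for $p=2$, but it is not a $p$-group for $p$ odd. We have separated (B) from (C) only for $p=2$.

**Remark 2.** Totaro's conjecture says that under condition (C), the map $CH^*BG\to MU^*BG\otimes_{MU^*}\mathbf{Z}$ is an isomorphism at $p$ [**25**]. We do not decide that conjecture. However, the group of Theorem 5.1 satisfies its hypothesis and is not Künneth, by Theorem 3.2. So the conjecture cannot be proved by deducing a Künneth property for Chow groups from (C).
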